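\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ER}{ER}

\begin{document}

\title{The order of growth of the canonical Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ER(a,b,c)$ be the least $N$ such that every edge colouring of the complete graph on $N$ vertices, with any number of colours, contains a monochromatic $K_a$, a lexically coloured $K_b$ or a rainbow $K_c$. We show that $\log \ER(a,b,c)$ has order $ab\log(\min\{b,c\}+c/a)$, uniformly over all $a,c\ge3$ and $b\ge4$. This closes the gaps left by Gvozdi\'c, Hunter, Milojevi\'c and Sudakov. When $a$ is large and $c/a$ is superpolynomial in $b$, we also find the leading constant. As a consequence, we determine up to a constant power how many vertices force an exactly $m$-coloured complete subgraph in a colouring with no large monochromatic or rainbow clique.
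\end{abstract}

\maketitle

\section{Introduction}

Ramsey's Theorem~\cite{Ramsey} guarantees a large monochromatic clique in any edge colouring of a sufficiently large complete graph with a bounded number of colours. Erd\H{o}s and Rado~\cite{ER} found out what happens when the number of colours is unrestricted: there is always a large clique coloured in one of a few canonical ways.

A related line of work, begun by Erickson~\cite{Erickson} and by Stacey and Weidl~\cite{SW}, looks for complete subgraphs that receive exactly $m$ colours. Kittipassorn and Narayanan~\cite{KN} brought the two subjects together by proving a canonical theorem for such subgraphs, the finitary form of which rests on the finite Erd\H{o}s--Rado theorem. Here we ask how many vertices that theorem needs, and we answer the question up to a constant power, whatever the sizes of the cliques sought.

Section~\ref{results} contains the definitions, a discussion of earlier work and the statements of our results. The main theorem is proved in Section~\ref{proof}. Section~\ref{extensions} treats some extensions and the application to $m$-coloured subgraphs, and Section~\ref{conclusion} lists the problems that remain.

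\section{Our results}\label{results}

Let $\Delta$ be a colouring of $V^{(2)}$, the set of pairs of elements of a finite set $V$. A set $X\subset V$ is (\emph{exactly}) \emph{$m$-coloured} if $\Delta$ takes exactly $m$ values on $X^{(2)}$, and \emph{rainbow} if $\Delta$ is injective on $X^{(2)}$. It is \emph{lexical} if it can be listed as $x_1,\dots,x_n$ so that, for $i<j$ and $k<l$, we have $\Delta(x_ix_j)=\Delta(x_kx_l)$ if and only if $i=k$. The variant in which this listing must respect a given order of $V$ is dealt with in Section~\ref{extensions}.

The \emph{canonical Ramsey number} $\ER(a,b,c)$ is the least $N$ such that every colouring of $K_N$ contains a monochromatic $K_a$, a lexical $K_b$ or a rainbow $K_c$. We write $R(t_1,\dots,t_k)$ for the classical $k$-colour Ramsey number, and $R_k(t)$ when every $t_i$ equals $t$. Logarithms are natural, and the constants implicit in $O$, $\Omega$ and $\Theta$ are absolute.

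Lefmann and R\"odl~\cite{LR} proved that $2^{\Omega(t^2)}\le \ER(t,t,t)\le t^{O(t^2)}$. Their lower bound comes from the inequality $\ER(t,t,t)\ge R_{t-2}(t)$. Their upper bound therefore has the right shape, by the following very recent theorem from~\cite{Multi}. Its case $t=3$ is due to OpenAI~\cite{OpenAI}.

\begin{theorem}\label{diag}
For all $k\ge2$ and $t\ge3$, we have $\log R_k(t)=\Theta(kt\log k)$.\qed
\end{theorem}

The off-diagonal numbers were studied by Axenovich and Jamison~\cite{AJ} and by Araujo and Peng~\cite{AP} when one parameter is a small constant. In particular, $\ER(a,3,c)$ is polynomial in $a$ and $c$, so we shall assume that $b\ge4$. The general problem was taken up by Gvozdi\'c, Hunter, Milojevi\'c and Sudakov~\cite{GHMS}. They observed that the argument of Lefmann and R\"odl gives $\ER(a,b,c)\le c^{4ab}$, and showed that this is tight up to a constant power when $c\ge a^{1+\varepsilon}$ for a fixed $\varepsilon>0$. They also showed that it is not always tight, by proving that $\ER(a,b,c)\le b^{4ab^2}$ when $c\le a$.

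Our main result determines the order of $\log\ER(a,b,c)$ everywhere.

\begin{theorem}\label{main}
For all $a,c\ge3$ and $b\ge4$,
\[
\log\ER(a,b,c)=\Theta\Bigl(ab\log\bigl(\min\{b,c\}+c/a\bigr)\Bigr).
\]
\end{theorem}

The lower bound combines Theorem~\ref{diag} with known constructions. The new ingredient is the following upper bound.

\begin{theorem}\label{upper}
Let $a,c\ge3$ and $b\ge4$, and put $\rho=1+c/a$. Then
\[
\ER(a,b,c)\le b^{(a-3)(b-2)}\,(4\rho)^{(a-3)(b-3)}\,\bigl(8e^a\rho c^2\bigr)^{b-2}.
\]
\end{theorem}

When $c\le a$, this replaces $b^{4ab^2}$ by $O(b)^{ab}$. On the diagonal it gives
\[
\ER(t,t,t)\le(22t)^{t^2},
\]
whose logarithm is asymptotic to that of the Erd\H{o}s--Szekeres bound for the smaller quantity $R_{t-2}(t)$. For fixed $a$ and $b$, it is a constant multiple of $c^{a(b-3)+3}$. This agrees, up to logarithmic factors, with the bounds of Araujo and Peng~\cite{AP} for $a=3$ and for $a=b=4$.

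When the rainbow clique is large, even the leading constant in Theorem~\ref{upper} is correct.

\begin{theorem}\label{sharp}
If $b\ge4$, $a\to\infty$ and $\log(c/a)/\log b\to\infty$, then
\[
\log\ER(a,b,c)=(1+o(1))\,a(b-3)\log(c/a).
\]
\end{theorem}

Theorem~\ref{main} has the following consequence for $m$-coloured subgraphs.

\begin{corollary}\label{exact}
For $m,n\ge3$, let $N(m,n)$ be the least $N$ such that every colouring of $K_N$ contains a monochromatic $K_n$, a rainbow $K_n$ or an exactly $m$-coloured complete subgraph. Then $N(m,n)=\min\{m,n\}^{\Theta(mn)}$.
\end{corollary}

Finally, we deduce from Theorem~\ref{diag} the counterpart of Theorem~\ref{main} for the classical Ramsey numbers. The argument of Erd\H{o}s and Szekeres~\cite{ES} (see also~\cite{GG}) gives
\[
R(t_1,\dots,t_k)\le M(t_1,\dots,t_k):=\frac{(t_1+\dots+t_k-k)!}{(t_1-1)!\cdots(t_k-1)!}.
\]

\begin{theorem}\label{multinomial}
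For all $k\ge2$ and $t_1,\dots,t_k\ge3$,
\[
\log R(t_1,\dots,t_k)=\Theta\bigl(\log M(t_1,\dots,t_k)\bigr).
\]
\end{theorem}

\section{Proof of the main theorem}\label{proof}

Fix a colouring $\Delta$ of $V^{(2)}$ with no monochromatic $K_a$, no lexical $K_b$ and no rainbow $K_c$. For a vertex $v$, a set $X\subset V$ and a colour $\alpha$, write
\[
N_\alpha(v,X)=\{x\in X\setminus\{v\}:\Delta(vx)=\alpha\}.
\]
For nonempty $X$, let $\omega_\alpha(X)\ge1$ be the size of the largest subset of $X$ all of whose edges have colour $\alpha$.

Let $P$ be a set of colours. A pair $(S,X)$ of disjoint subsets of $V$, with $X$ nonempty, is \emph{$P$-free} if for every $x\in X$, the set $S\cup\{x\}$ is rainbow and spans no edge with a colour in $P$. Since there is no rainbow $K_c$, every such pair has $|S|\le c-2$.

The next lemma says that a $P$-free pair can be extended cheaply unless some colours are popular. Counts of this kind are standard in anti-Ramsey theory; see~\cite{Babai,LR,AJMP}.

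\begin{lemma}\label{step}
Let $0<\eta\le1/4$ and $\delta=\eta/(2c^2)$. If $(S,X)$ is $P$-free and $|X|\ge2$, then either
\begin{enumerate}
\item some $v\in X$ is joined to at least $\eta|X|$ vertices of $X$ by edges with colours in $P$, or
\item $|N_\alpha(v,X)|\ge\delta|X|$ for some $v\in S\cup X$ and some $\alpha\notin P$, or
\item there are $v\in X$ and $X'\subset X\setminus\{v\}$ such that $|X'|\ge e^{-3\eta}|X|$ and $(S\cup\{v\},X')$ is $P$-free.
\end{enumerate}
\end{lemma}

Our plan is to pass repeatedly to monochromatic neighbourhoods, as in~\cite{ES,LR,GHMS}, while growing a rainbow set $S$. Passing to a neighbourhood in a new colour costs a power of $c$, but this can happen only $b-2$ times. We reuse an old colour only when doing so is much cheaper, and we keep $S$ when we do. The danger is that, as $X$ shrinks, a vertex of $S$ may come to send a single colour to much of $X$. In that case we use this vertex to introduce the next new colour. This is legitimate because progress in the old colours is measured by the numbers $\omega_\alpha(X)$, so the vertices at which they were reused may be forgotten.

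\begin{proof}[Proof of Lemma~\ref{step}]
Suppose that (1) and (2) both fail. Since $\eta|X|\le|X|-1$, some edge of $X$ has a colour outside $P$. The failure of (2) then gives $\delta|X|>1$.

Let $s=|S|$ and $v\in X$. Call $x\in X\setminus\{v\}$ \emph{bad for $v$} if $S\cup\{v,x\}$ is not rainbow or spans a colour in $P$. The sets $S\cup\{v\}$ and $S\cup\{x\}$ are rainbow and avoid $P$, so every bad $x$ is of one of the following types.
\begin{enumerate}
\item[(a)] $\Delta(vx)\in P$.
\item[(b)] $\Delta(vx)$ is the colour of an edge of $S\cup\{v\}$.
\item[(c)] $\Delta(ux)=\Delta(u'v)$ for some $u,u'\in S$.
\item[(d)] $\Delta(vx)=\Delta(ux)$ for some $u\in S$.
\end{enumerate}

As (1) fails, fewer than $\eta|X|$ vertices are of type (a). The colours occurring in (b), (c) and (d) all lie outside $P$. Hence, as (2) fails, at most $\binom{s+1}{2}\delta|X|$ vertices are of type (b) and at most $s^2\delta|X|$ are of type (c).

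For type (d), fix $x\in X$ and $u\in S$. Since (2) fails at $x$, fewer than $\delta|X|$ vertices $v\in X$ satisfy $\Delta(vx)=\Delta(ux)$. By averaging, we may therefore choose $v$ so that at most $s\delta|X|$ vertices are of type (d).

Obtain $X'$ from $X$ by deleting this $v$ and every vertex that is bad for it. The number of deleted vertices is at most
\[
\eta|X|+\Bigl(\binom{s+1}{2}+s^2+s+1\Bigr)\delta|X|\le(\eta+2c^2\delta)|X|=2\eta|X|.
\]
Since $1-2\eta\ge e^{-3\eta}$ for $0\le\eta\le1/4$, alternative (3) holds.
\end{proof}

We can now prove the upper bound.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\eta=1/(4\rho)$, so that $1/\delta=8\rho c^2$ and $\eta c<a/4$. We maintain vertices $v_1,\dots,v_j$, a set $P=\{\alpha_1,\dots,\alpha_j\}$ of $j$ distinct colours, and a $P$-free pair $(S,X)$, subject to the condition that
\begin{equation}\label{chain}
\Delta(v_iw)=\alpha_i\quad\text{for all } i\le j \text{ and all } w\in\{v_{i+1},\dots,v_j\}\cup S\cup X.
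\end{equation}
Initially $j=0$, $S=\varnothing$ and $X=V$.

\textbf{Stage 1: $j\le b-3$ and $|X|\ge2$.} We apply Lemma~\ref{step} and take one of three steps.

If (1) holds, choose $\alpha\in P$ with $|N_\alpha(v,X)|\ge\eta|X|/b$ and replace $X$ by $N_\alpha(v,X)$, leaving everything else unchanged. Call this an \emph{old step in colour $\alpha$}. Since $v$ belonged to $X$, it decreases $\omega_\alpha(X)$ by at least one.

If (2) holds, set $v_{j+1}=v$ and $\alpha_{j+1}=\alpha$, increase $j$ by one, and replace $(S,X)$ by $(\varnothing,N_\alpha(v,X))$. Call this a \emph{new step}. Condition~\eqref{chain} is preserved because $v\in S\cup X$.

If (3) holds, replace $(S,X)$ by $(S\cup\{v\},X')$. Call this a \emph{rainbow step}.

\textbf{Stage 2: $j=b-2$ and $|X|\ge2$.} Every edge $xy$ of $X$ now has a colour in $P$, since otherwise $v_1,\dots,v_{b-2},x,y$ would form a lexical $K_b$. So for any $v\in X$ there is a colour $\alpha\in P$ with
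\[
|N_\alpha(v,X)|\ge\Bigl\lceil\frac{|X|-1}{b-2}\Bigr\rceil\ge\frac{|X|}{b}.
\]
We replace $X$ by $N_\alpha(v,X)$, and again call this an old step in colour $\alpha$.

The set $X$ shrinks at every step and never becomes empty, so the process ends with $|X|=1$. It remains to count the steps.

When $\alpha_i$ enters $P$ we have $\omega_{\alpha_i}(X)\le a-2$, by~\eqref{chain} and the absence of a monochromatic $K_a$. This number never increases, so there are at most $a-3$ old steps in each colour. There are thus at most $(a-3)(b-2)$ old steps in all, and at most $(a-3)(b-3)$ of them occur in Stage~1.

There are at most $b-2$ new steps. The set $S$ is emptied only at new steps, so there are at most $c$ rainbow steps for each $j\in\{0,\dots,b-3\}$. Multiplying the factors by which $X$ shrinks, we find that
\begin{align*}
|V|&\le b^{(a-3)(b-2)}\,\eta^{-(a-3)(b-3)}\,\bigl(e^{3\eta c}/\delta\bigr)^{b-2}\\
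&\le b^{(a-3)(b-2)}\,(4\rho)^{(a-3)(b-3)}\,\bigl(8e^{3a/4}\rho c^2\bigr)^{b-2}.
\end{align*}
We may take $|V|=\ER(a,b,c)-1\ge\ER(a,b,c)/2$. Since $e^{a(b-2)/4}>2$, the result follows.
\end{proof}

Lemma~\ref{step} also recovers a bound of Lefmann--R\"odl type, which we need when $b>c$. Run Stage~1 until $|X|=1$ with $\eta=1/(4c)$, keeping $P=\varnothing$ throughout and allowing the colours $\alpha_i$ to repeat. Then there are no old steps. By~\eqref{chain}, the sequence $(\alpha_i)$ takes at most $b-2$ values, each at most $a-2$ times. Each new step costs a factor of at most $8c^3$, and each run of rainbow steps a factor of at most $e$. Hence
\begin{equation}\label{crude}
\ER(a,b,c)\le(22c^3)^{ab}.
\end{equation}

For the lower bound we use two constructions from~\cite[Section~2]{GHMS}. The first has precursors in the work of Jiang~\cite{Jiang} and of Araujo and Peng~\cite{AP}.

\begin{lemma}\label{constructions}
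Let $a,c\ge3$ and write $E(j)=\ER(a,j+2,c)-1$.
\begin{enumerate}
\item $E(i+j)\ge E(i)E(j)$ for all $i,j\ge1$.
\item If $b\ge4$ and $c\ge2b-4$, then $\ER(a,b,c)\ge R(a,\dots,a,c-2b+6)$, where $a$ occurs $b-3$ times.\qed
\end{enumerate}
\end{lemma}

The first inequality comes from the \emph{product} of two colourings with disjoint sets of colours, in which each vertex of one is replaced by a copy of the other. The second comes from giving each edge of the last colour class a colour of its own.

We also use the following theorem of Brada\v{c}~\cite{Bradac}. Its full strength is needed only for Theorem~\ref{sharp}.

\begin{theorem}\label{bradac}
For every $\varepsilon>0$ there is an $L$ such that $R(t,u)\ge(u/t)^{(1-\varepsilon)t}$ whenever $t\ge L$ and $u\ge Lt$.\qed
\end{theorem}

Take $\varepsilon=1/2$. Using Erd\H{o}s's bound $R(t,t)>2^{t/2}$ from~\cite{Erdos47} when $u<Lt$, and the trivial bound $R(t,u)>u$ when $t<L$, we obtain the well-known estimate
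\begin{equation}\label{two}
\log\bigl(R(t,u)-1\bigr)=\Omega\bigl(t\log(2u/t)\bigr)\quad\text{for all } 3\le t\le u.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $c\le a\rho$, Theorem~\ref{upper} gives $\log\ER(a,b,c)=O(ab\log(b\rho))$. As $b\rho\le(b+c/a)^2$, this is the required upper bound when $b\le c$. When $b>c$, we use~\eqref{crude} instead.

For the lower bound, let $k=\min\{b-2,c-1\}\ge2$. A $k$-colouring has too few colours to contain a lexical $K_{k+2}$ or a rainbow $K_c$, so $E(k)\ge R_k(a)-1$. By Lemma~\ref{constructions}(1) and Theorem~\ref{diag},
\begin{equation}\label{lower}
\log E(b-2)\ge\Bigl\lfloor\frac{b-2}{k}\Bigr\rfloor\log\bigl(R_k(a)-1\bigr)=\Omega\bigl(ab\log\min\{b,c\}\bigr).
\end{equation}
This suffices if $c/a\le\min\{b,c\}$.

Otherwise $c>3a$, and Lemma~\ref{constructions}(2) gives $E(2)\ge R(a,c-2)-1$. By Lemma~\ref{constructions}(1) and~\eqref{two},
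\[
\log E(b-2)\ge\Bigl\lfloor\frac{b-2}{2}\Bigr\rfloor\log E(2)=\Omega\bigl(ab\log(c/a)\bigr),
\]
which is the required bound in this case.
\end{proof}

\section{Extensions and applications}\label{extensions}

We first pass to ordered vertex sets and prove Theorem~\ref{sharp}. We then deduce Corollary~\ref{exact} and Theorem~\ref{multinomial}.

\subsection{Ordered vertex sets}

In~\cite{ER,KN} the set $V$ is linearly ordered, and a lexical set must be listed in increasing or in decreasing order. Theorem~\ref{main} holds in this setting too. The lower bound carries over because fewer sets are forbidden.

For the upper bound, modify each new step so that it keeps only the larger of the two parts into which $v$ divides $N_\alpha(v,X)$. This costs a further factor of at most $2$. Each $v_i$ then lies entirely below or entirely above $\{v_{i+1},\dots,v_j\}\cup S\cup X$. If $2b-3$ of the colours $\alpha_i$ were distinct, then $b-1$ of the corresponding vertices would be of the same kind. Together with any vertex of $X$, these would form an ordered lexical $K_b$.

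So at most $2b-4$ distinct colours $\alpha_i$ occur. We run Stage~1 until $|X|=1$, each old step now costing a factor of at most $2b/\eta$. The same count as before gives $|V|\le(b\rho)^{O(ab)}$, and the proof of~\eqref{crude} gives $|V|\le c^{O(ab)}$.

\subsection{The leading constant}

The next lemma is an instance of the random blow-up method, which goes back to Alon and R\"odl~\cite{AR}; see also~\cite{Wigderson,Sawin}.

\begin{lemma}\label{blowup}
Let $s>h\ge1$ and $t_1,\dots,t_k\ge3$, and put $n_i=R(t_i,h+1)-1$. Then
\[
R(t_1,\dots,t_k,s)>\prod_{i=1}^k\frac{n_i^{1-h/s}}{h}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the integer part of the product, which we may assume to be positive. Let $G_i$ be a $K_{t_i}$-free graph on $n_i$ vertices with no independent set of size $h+1$, and choose independent uniformly random maps $f_i:\{1,\dots,N\}\to V(G_i)$. Give the edge $uv$ the least colour $i$ for which $f_i(u)f_i(v)$ is an edge of $G_i$, and colour $k+1$ if there is no such $i$. For $i\le k$, there is no $K_{t_i}$ of colour $i$.

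If an $s$-set is a clique of colour $k+1$, then its image under each $f_i$ is independent, and so lies in a set of $h$ vertices. For a given $s$-set, this has probability at most $\prod_i n_i^h(h/n_i)^s\le N^{-s}$. There are fewer than $N^s$ such sets, so for some choice of the maps there is no $K_s$ of colour $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $\lambda=\log(c/a)$. The hypotheses give $\lambda\to\infty$, $\log b=o(\lambda)$ and $\log c=o(a\lambda)$. Since $b-2\le2(b-3)$, Theorem~\ref{upper} shows that
\[
\log\ER(a,b,c)\le(1+o(1))\,a(b-3)\lambda.
\]

Now fix $0<\varepsilon<1$, and let $s=c-2b+6=(1-o(1))c$ and $h=\lfloor\varepsilon s\rfloor$. By Theorem~\ref{bradac}, the number $n=R(a,h+1)-1$ satisfies $\log n\ge(1-\varepsilon-o(1))a\lambda$. Lemmas~\ref{constructions}(2) and~\ref{blowup} give
\begin{align*}
\log\ER(a,b,c)&\ge(b-3)\bigl((1-\varepsilon)\log n-\log c\bigr)\\
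&\ge\bigl((1-\varepsilon)^2-o(1)\bigr)\,a(b-3)\lambda.
\end{align*}
As $\varepsilon$ was arbitrary, the result follows.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{exact}]
A lexical $K_{m+1}$ is exactly $m$-coloured. Hence $N(m,n)\le\ER(n,m+1,n)$, and the upper bound follows from Theorem~\ref{main}.

For the lower bound, take $a=c=n$ and $b=m+1$ in~\eqref{lower}. The colouring behind that inequality is a product of $\lfloor(m-1)/k\rfloor$ colourings with $k$ colours each. It has no monochromatic or rainbow $K_n$. It uses fewer than $m$ colours, so it has no $m$-coloured subgraph either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multinomial}]
Write $R$ and $M$ for the two quantities. Assume that $t_1$ is the largest of the $t_i$, and put $u_i=t_i-1$. For $i\ge2$, let $j(i)=\lfloor\log_2(u_1/u_i)\rfloor$, and let $k_j$ be the number of $i\ge2$ with $j(i)=j$. Set
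\[
A=\sum_{i\ge2}u_i\log k_{j(i)}\qquad\text{and}\qquad B=\sum_{i\ge2}u_i\log(2u_1/u_i).
\]
We shall show that $\log M=O(A+B)$, that $\log R=\Omega(A)$ and that $\log R=\Omega(B)$.

Let $U=\sum_{i\ge2}u_i$ and $M'=U!/\prod_{i\ge2}u_i!$, so that $M=\binom{u_1+U}{U}M'$. The numbers $p_i=2^{-j(i)-1}/k_{j(i)}$ sum to at most $1$, so the multinomial theorem gives
\[
M'\le\prod_{i\ge2}p_i^{-u_i}\le\prod_{i\ge2}\bigl(2k_{j(i)}u_1/u_i\bigr)^{u_i}.
\]
Also, $(u_1+U)/U\le2u_1/u_i$ for every $i\ge2$, so
\[
\binom{u_1+U}{U}\le\Bigl(\frac{e(u_1+U)}{U}\Bigr)^U\le\prod_{i\ge2}(2eu_1/u_i)^{u_i}.
\]
Hence $\log M=O(A+B)$.

Next, for each $j$ with $k_j\ge2$, let $\tau_j$ be the least $t_i$ with $j(i)=j$. Then $\tau_j\ge u_i/2$ whenever $j(i)=j$. Taking a product of colourings shows that $R>\prod_j(R_{k_j}(\tau_j)-1)$. By Theorem~\ref{diag}, we get $\log R=\Omega(A)$.

Finally, let $s=t_1$. If $s$ is less than a large absolute constant, then $B=O(k)$ and we use the bound $R>2^k$. Otherwise, put $h=\lfloor s/10\rfloor$ and $n_i=R(t_i,h+1)-1$ for $i\ge2$. Erd\H{o}s~\cite{Erdos61} proved that $R(3,h)=\Omega(h^2/\log^2h)$, so $n_i\ge h^{3/2}$. Lemma~\ref{blowup} now gives
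\[
R>\prod_{i\ge2}n_i^{9/10-2/3}\ge\prod_{i\ge2}n_i^{1/5}.
\]
If $t_i\le h$, then $\log n_i=\Omega(t_i\log(2h/t_i))$ by~\eqref{two}. If $t_i>h$, then $\log n_i=\Omega(h)$, again by~\eqref{two}. In both cases $\log n_i=\Omega(u_i\log(2u_1/u_i))$, and so $\log R=\Omega(B)$.
\end{proof}

\section{Conclusion}\label{conclusion}

We close with two questions that we have not been able to settle.

First, we do not know the leading constant on the diagonal. Is $\log\ER(t,t,t)$ asymptotic to $t^2\log t$? A negative answer would improve the Erd\H{o}s--Szekeres bound for $R_{t-2}(t)$ by a constant factor in the exponent for infinitely many $t$.

Second, for fixed $a$ and $b$, the number $\ER(a,b,c)$ is polynomial in $c$, and one would like to know the exponent. Theorem~\ref{upper} shows that it is at most $a(b-3)+3$. Lemmas~\ref{constructions}(2) and~\ref{blowup}, together with the bound $R(a,h)\ge h^{a-1-o(1)}$ of Brada\v{c}~\cite{Bradac}, show that it is at least $(a-2)(b-3)$. The ratio of these estimates tends to $1$ as $a$ grows, but we do not know the exact value even when $a=b=4$.

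\end{document}
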